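\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage[bbgreekl]{mathbbol}
\usepackage{amsfonts}
\DeclareSymbolFontAlphabet{\mathbb}{AMSb}
\DeclareSymbolFontAlphabet{\mathbbl}{bbold}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Prism}{\mathbbl{\Delta}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\et}{\textnormal{\'{e}t}}
\newcommand{\syn}{\mathrm{syn}}
\newcommand{\Nyg}{\mathrm{N}}
\DeclareMathOperator{\RGamma}{R\Gamma}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Map}{Map}

\newtheorem{theorem}{Theorem}[subsection]
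\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The Syntomic First Chern Class and the Dual Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bhatt and Lurie which identifies the weight one syntomic cohomology of a $p$-complete animated ring with the $p$-completed \'{e}tale cohomology of $\Gm$. The theorem is reduced to the nonvanishing of a single element of $\F_p$, and this follows from the identity $(1+\epsilon)^p = 1+p\epsilon$ in the ring of dual numbers.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Goal}

Fix a prime number $p$, and let $R$ be a $p$-complete commutative ring, possibly animated. There are two natural candidates for the cohomology of $R$ with coefficients in $\Z_p(1)$:
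\begin{itemize}
\item The complex $\RGamma_{\et}(\Spec(R),\Gm)^{\wedge}[-1]$ suggested by Kummer theory, where the superscript denotes derived $p$-completion.
\item The {\it syntomic complex} $\RGamma_{\syn}(\Spf(R),\Z_p(1))$, formed from the Frobenius fixed points of twisted absolute prismatic cohomology.
\end{itemize}
In \cite{BL}, Bhatt and Lurie use their prismatic logarithm to construct a {\it syntomic first Chern class}, which maps the first complex to the second. The main result announced in the introduction to their paper is that this map is invertible.

\begin{theorem}[{\cite[Theorem 7.5.6]{BL}}]\label{theorem:main}
For every $p$-complete animated commutative ring $R$, the first Chern class induces an isomorphism
$$ \widehat{c}_1^{\,\syn}: \RGamma_{\et}(\Spec(R),\Gm)^{\wedge}[-1] \xrightarrow{\ \sim\ } \RGamma_{\syn}(\Spf(R),\Z_p(1)). $$
\end{theorem}

The purpose of this paper is to give a simpler proof of Theorem \ref{theorem:main}. The argument is the same for all primes, and it needs only that $\pi_0(R)$ is Henselian along $(p)$.

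\subsection{Some history}

For quasisyntomic rings, an isomorphism of this form was first obtained by Bhatt, Morrow, and Scholze \cite[Proposition 7.17]{BMS2}. They used the cyclotomic trace and the rigidity theorem of \cite{CMM} in algebraic $K$-theory. Ansch\"{u}tz and Le Bras then described the map in terms of the $q$-logarithm \cite{ALB}.

The proof in \cite{BL} is algebraic. Beyond the general formalism of syntomic cohomology, it has four ingredients:
\begin{itemize}
\item The comparison of prismatic and crystalline cohomology, together with its effect on the conjugate and Nygaard filtrations \cite[\S 4.6, \S 5.3]{BL}.
\item An exact sequence for the logarithm on $A_{\mathrm{crys}}$ of a quasiregular semiperfect ring, proved by calculating with divided powers \cite[Theorem 7.1.1]{BL}.
\item The agreement of the prismatic and crystalline Chern classes, which comes from a formula for the prismatic logarithm in terms of the $q$-logarithm \cite[\S 2.6, Proposition 7.5.5]{BL}.
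\item Derived descent along $\Z \rightarrow \F_p$ for both complexes \cite[Propositions 7.2.15 and 7.4.10]{BL}. For $\Gm$, this rests on the $p$-adic continuity theorem of \v{C}esnavi\v{c}ius and Scholze \cite{CS}.
\end{itemize}
We are not aware of another proof. Theorem \ref{theorem:main} has since been extended to finite flat group schemes by Madapusi and Mondal \cite{MM}, but that extension builds on work of Gardner and Madapusi \cite{GM} in which the theorem is an input.

We use neither $K$-theory nor any of the four ingredients above. Our proof relies on the standard formalism recalled in \S\ref{subsection:recollections}, and on two classical theorems stated at the start of \S\ref{section:comparison}. About the prismatic logarithm, we need to know only its leading term.

\subsection{The cofiber of the Chern class}

It is enough to prove Theorem \ref{theorem:main} modulo $p$, and we postpone \'{e}tale sheafification to the very end.

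\begin{notation}
For an animated commutative ring $R$, let $\Gm(R) \in \calD(\Z)$ be its connective complex of units, and set
$$ G(R) = \Gm(R)/p \qquad\qquad F(R) = \RGamma_{\syn}(\Spf(R),\Z_p(1))[1]/p. $$
The first Chern class induces a natural transformation $c: G \rightarrow F$. We write $C$ for its cofiber.
\end{notation}

The central step is to show that $C$ does not see nilpotent ideals (Theorem \ref{theorem:nil}). For a split square-zero extension $R \oplus M$, the relative term of $G$ is visibly $M/p$. So is the relative term of $F$, because the Frobenius raises weights for the natural grading. By naturality, $c$ acts on these relative terms by one scalar $\lambda \in \F_p$, independent of $R$ and $M$. Evaluating $c$ on the $p$th root of unity $1+\epsilon \in \F_p[\epsilon]/(\epsilon^2)$ shows that $\lambda \neq 0$.

Nil-invariance lets us pass from a strictly Henselian ring of residue characteristic $p$ to a perfect $\F_p$-algebra, where $G$ and $F$ both vanish. Gabber's affine analogue of proper base change then finishes the proof.

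\begin{remark}[Sources of the Method]
The reduction to a linear problem about square-zero extensions is modeled on the proof of the Dundas--Goodwillie--McCarthy theorem \cite{DGM,Raskin}. The truncation of the Nygaard filtration in \S\ref{subsection:finite-model} comes from \cite[\S 7.4]{BMS2} and \cite[\S 5]{AMMN}. The fact that the Frobenius multiplies weights by $p$ is a familiar tool, used in \cite[\S 5]{AMMN}, \cite{Mathew}, and \cite[\S 10]{AKN}. A far more general deformation theory for syntomic cohomology in weights $\leq 1$ is developed in \cite{GM} by other means. The reductions of \S\ref{section:comparison} are of a standard kind; related uses of Henselian resolutions, $p$-adic towers, and Gabber's theorem appear in \cite{AMMN}, \cite{CS}, and \cite[\S 8.4]{BL}. Our contribution is the observation that these tools, combined with Lemma \ref{lemma:dual-numbers}, suffice for Theorem \ref{theorem:main}.
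\end{remark}

\subsection{Conventions}

All rings are commutative, and they are discrete unless we call them animated. For a complex $M$, we write $\pi_n(M) = \mathrm{H}^{-n}(M)$ and $M/p = \F_p \otimes^{L}_{\Z} M$. We write $L\Omega^j_R$ for the $j$th derived exterior power of the cotangent complex of $R$ over $\Z$. We use the $p$-quasisyntomic topology in the form of \cite[Appendix C]{BL}: the rings need not be $p$-complete, and a sheaf takes the same value on a ring and on its $p$-completion.

\section{Syntomic Cohomology Modulo \texorpdfstring{$p$}{p}}

In this section, we express $F$ in terms of finitely many exterior powers of the cotangent complex. We state the facts that we take from the literature in \S\ref{subsection:recollections}. The description of $F$ is given in \S\ref{subsection:finite-model}, and its behavior on graded rings in \S\ref{subsection:weights}.

\subsection{Recollections}\label{subsection:recollections}

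\begin{notation}
Let $S$ be a quasiregular semiperfectoid ring, and let $(\Prism_S,I)$ be the initial prism equipped with a map $S \rightarrow \Prism_S/I$. It receives a map from a perfect prism, and $\Prism_S/I$ is $p$-completely flat over $S$. The Nygaard filtration is given by $\Fil^m_{\Nyg}\Prism_S = \varphi^{-1}(I^m)$, and $\varphi$ identifies $\Prism_S/\Fil^1_{\Nyg}\Prism_S$ with the subring $S \subseteq \Prism_S/I$. See \cite[\S 7 and Theorem 12.2]{BS}.

The Breuil--Kisin twist $\Prism_S\{1\}$ is an invertible $\Prism_S$-module with an isomorphism $\varphi^{\ast}\Prism_S\{1\} \simeq I^{-1}\Prism_S\{1\}$. We denote the associated semilinear map by $\varphi$ as well. For $m \geq 0$, set
$$ N^m(S) = (\Fil^m_{\Nyg}\Prism_S)\cdot\Prism_S\{1\} = \{ x \in \Prism_S\{1\} : \varphi(x) \in I^{m-1}\Prism_S\{1\} \}. $$
We let $\iota: N^1(S) \rightarrow N^0(S)$ be the inclusion.
\end{notation}

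We use the following two properties of syntomic cohomology.
\begin{itemize}
\item[(A)] The functor $R \mapsto \RGamma_{\syn}(\Spf(R),\Z_p(1))$, from animated rings to $p$-complete complexes, commutes with sifted colimits and is a sheaf on $p$-quasisyntomic rings. On a quasiregular semiperfectoid ring $S$, it is the fiber of $\varphi-\iota: N^1(S) \rightarrow N^0(S)$. See \cite[\S 7.4]{BMS2}, \cite[\S\S 13--14]{BS}, and \cite[Theorem 5.1]{AMMN}.

\item[(B)] For $S$ quasiregular semiperfectoid, there is a natural isomorphism $N^0(S)/N^1(S) \simeq S$. For each $m$, the quotient $N^m(S)/N^{m+1}(S)$ has a natural finite filtration in $\calD(S)$ whose successive quotients are shifts of the $p$-completions of the complexes $L\Omega^j_S$. See \cite[Theorem 1.12]{BMS2} and \cite[Corollaries 5.19 and 5.21]{AMMN}.
\end{itemize}

\begin{remark}
Both statements have analogues in every weight, and neither involves $\Gm$. Property (A) determines the syntomic complex, and is its usual definition for animated rings. The construction of \cite{BL} by means of the Cartier--Witt stack yields the same functor: in that language, (A) and (B) appear in \cite[\S 7.4]{BL} and \cite[Remark 5.5.8]{BL}.
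\end{remark}

It remains to recall the map in Theorem \ref{theorem:main}. Let $(B,J)$ be a prism. An element $u$ of the Tate module $T_p((B/J)^{\times})$ is a sequence $(u_0,u_1,\ldots)$ with $u_0=1$ and $u_{n+1}^p = u_n$. It lifts uniquely to a sequence $(\widetilde{u}_0,\widetilde{u}_1,\ldots)$ in $B$ with $\widetilde{u}_{n+1}^{\,p} = \widetilde{u}_n$. The prismatic logarithm $\log_{\Prism}(u) \in B\{1\}$ of \cite[Constructions 2.3.2 and 2.7.4]{BL} is functorial in the prism. By its construction,
\begin{equation}\label{equation:leading-term}
\log_{\Prism}(u) \equiv \widetilde{u}_0 - 1 \qquad \text{in } B\{1\}/JB\{1\} \simeq J/J^2.
\end{equation}
The first Chern class is defined in \cite[Proposition 7.5.2]{BL} as follows.
\begin{itemize}
\item[(C)] The map $c_1^{\syn}: \RGamma_{\et}(\Spec(R),\Gm)[-1] \rightarrow \RGamma_{\syn}(\Spf(R),\Z_p(1))$ is natural in the animated ring $R$. For a quasiregular semiperfectoid ring $S$, its $p$-completion is given on $\mathrm{H}^0$ by the composite
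$$ T_p(S^{\times}) \rightarrow T_p((\Prism_S/I)^{\times}) \xrightarrow{\log_{\Prism}} \ker(\varphi-\iota). $$
\end{itemize}

\subsection{A Finite Model}\label{subsection:finite-model}

\begin{proposition}\label{proposition:model}
There are functors $X$ and $Y$ from animated rings to $\calD(\F_p)$, and natural transformations $\iota,\varphi: X \rightarrow Y$, with the following properties:
\begin{itemize}
\item[$(1)$] There are natural cofiber sequences
$$ X(R) \xrightarrow{\varphi-\iota} Y(R) \rightarrow F(R) \qquad\qquad X(R) \xrightarrow{\ \iota\ } Y(R) \rightarrow R/p. $$
\item[$(2)$] The functors $X$ and $Y$, and hence also $F$, have finite filtrations whose successive quotients are shifts of the functors $R \mapsto L\Omega^j_R/p$.
\end{itemize}
\end{proposition}

We construct $X$ and $Y$ on the category $\calQ$ of $p$-torsion-free quasiregular semiperfectoid rings, and extend them by the usual procedure.

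\begin{remark}[Extension from $\calQ$]\label{remark:extension}
Call a functor from animated rings to $\calD(\F_p)$ {\it admissible} if it commutes with sifted colimits and is a sheaf on $p$-quasisyntomic rings. The functor $F$ is admissible by (A), and each $L\Omega^j/p$ is admissible by \cite[Theorem 3.1]{BMS2}.

An admissible functor is left Kan extended from $p$-torsion-free $p$-quasisyntomic rings, since these include the polynomial rings. On that subcategory it is right Kan extended from $\calQ$, which is a basis for the topology. Restriction to $\calQ$ is therefore fully faithful on admissible functors. It is also exact, so its essential image is closed under shifts and extensions.
\end{remark}

\begin{proof}[Proof of Proposition \ref{proposition:model}]
Let $S \in \calQ$, and choose a map from a perfect prism $(A,(d))$ to $(\Prism_S,I)$. The element $\xi = \varphi_A^{-1}(d)$ maps to $\Fil^1_{\Nyg}\Prism_S$ and satisfies $\xi^p \equiv d \pmod{p}$. The ring $\Prism_S/I$ is $p$-torsion-free. Hence $\Prism_S$ is $p$-torsion-free, and $\Prism_S/p$ is $\xi$-torsion-free and $\xi$-adically separated and complete. The Frobenius embeds $N^m/N^{m+1}$ in $I^{m-1}N^0/I^mN^0$, so these quotients are also $p$-torsion-free. The groups $\overline{N}^m = N^m(S)/p$ therefore form a decreasing sequence of submodules of $\overline{N}^0$.

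Since $2p \geq 4$, we have
$$ \varphi(\overline{N}^3) \subseteq d^2\,\overline{N}^0 = \xi^{2p}\,\overline{N}^0 \subseteq \xi\,\overline{N}^3. $$
By semilinearity, $\varphi^k(\overline{N}^3) \subseteq \xi^k\overline{N}^3$ for all $k$. The module $\overline{N}^3$ lies between $\xi^3\overline{N}^0$ and $\overline{N}^0$, so it is $\xi$-adically separated and complete. It follows that $\varphi-\iota$ is an automorphism of $\overline{N}^3$. Set
$$ X(S) = \overline{N}^1/\overline{N}^3 \qquad\qquad Y(S) = \overline{N}^0/\overline{N}^3. $$
By (A) and (B), assertions $(1)$ and $(2)$ hold on $\calQ$. By Remark \ref{remark:extension}, the functors $X$ and $Y$ extend to admissible functors, together with their filtrations and the two cofiber sequences.
\end{proof}

\subsection{Weights}\label{subsection:weights}

\begin{proposition}\label{proposition:weights}
Let $A$ be a $\Z$-graded ring. Then there are decompositions
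$$ X(A) = \bigoplus_{w \in \Z[1/p]} X(A)_w \qquad\qquad Y(A) = \bigoplus_{w \in \Z[1/p]} Y(A)_w, $$
functorial in $A$, with the following properties:
\begin{itemize}
\item[$(1)$] The cofiber sequence $X(A) \xrightarrow{\iota} Y(A) \rightarrow A/p$ and the filtrations of Proposition \ref{proposition:model} respect weights. Here $A/p$ and $L\Omega^j_A/p$ carry their usual gradings.
\item[$(2)$] The map $\varphi$ is the sum of natural maps $X(A)_w \rightarrow Y(A)_{pw}$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $K$ be a perfect $\F_p$-algebra, and let $S \in \calQ$ be a $W(K)$-algebra. Because $K$ is perfect, the composite $W(K) \rightarrow S \rightarrow \Prism_S/I$ lifts uniquely to a map $f: W(K) \rightarrow \Prism_S$, and $f$ commutes with Frobenius. View $\Prism_S$ as a $W(K)$-algebra through $f \circ \varphi^{-1}$, so that the identification $\Prism_S/\Fil^1_{\Nyg}\Prism_S \simeq S$ is $W(K)$-linear. Then $X(S)$ and $Y(S)$ are $K$-modules. The cofiber sequence and filtrations in $(1)$ are $K$-linear, while $\varphi$ is semilinear for the Frobenius of $K$.

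Polynomial algebras over $W(K)$ are $p$-torsion-free and $p$-quasisyntomic. The two Kan extensions of Remark \ref{remark:extension} can therefore be carried out over $W(K)$, with values in $\calD(K)$. Thus the same structure is present for every animated $W(K)$-algebra, compatibly with change of $K$.

Apply this to $A_K = A \otimes_{\Z} W(K)$. The map $X(A) \otimes_{\F_p} K \rightarrow X(A_K)$ is an isomorphism: by the filtration, it suffices to check this for $L\Omega^j/p$, where it follows from the vanishing of the cotangent complex of $K$ over $\F_p$. The same holds for $Y$.

Let $t \in K^{\times}$ act on the $W(K)$-algebra $A_K$ by multiplying the part of weight $w$ by $[t]^w$. We obtain a $K$-linear action of $K^{\times}$ on $X(A) \otimes_{\F_p} K$, functorial in $K$. Now $K^{\times} = T(K)$ for the diagonalizable group scheme $T = \Spec(\F_p[t^{\pm 1/p^{\infty}}])$, all of whose powers are perfect affine schemes. So this action makes $X(A)$ a quasi-coherent complex on $BT$, which is the same as a complex graded by the character group $\Z[1/p]$. The same holds for $Y(A)$. Assertion $(1)$ follows from $K$-linearity. The semilinear map $\varphi$ defines a morphism from the Frobenius pullback of $X(A)$ to $Y(A)$ on $BT$. This gives $(2)$, since Frobenius pullback multiplies weights by $p$.
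\end{proof}

\section{Nilpotent Extensions}

Our aim in this section is to prove the following:

\begin{theorem}\label{theorem:nil}
Let $J$ be a nilpotent ideal in a ring $R$. Then the map $C(R) \rightarrow C(R/J)$ is an isomorphism.
\end{theorem}

In \S\ref{subsection:split}, we show that the effect of $c$ on split square-zero extensions is governed by a single scalar. We check in \S\ref{subsection:dual-numbers} that this scalar is nonzero, and deduce Theorem \ref{theorem:nil} in \S\ref{subsection:general-nil}.

\subsection{Split Square-Zero Extensions}\label{subsection:split}

\begin{notation}
By a {\it pair} $(R,M)$, we mean an animated ring $R$ together with a connective $R$-module $M$. Let $\calP$ be the ordinary category of those pairs for which $R$ is a finitely generated polynomial ring over $\Z$ and $M$ is free of finite rank. The $\infty$-category of pairs is freely generated by $\calP$ under sifted colimits, and the formation of the split square-zero extension $R \oplus M$ commutes with sifted colimits \cite[\S 25.2.1, \S 25.3.1]{SAG}. We set
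$$ \widetilde{F}(R,M) = \fib( F(R \oplus M) \rightarrow F(R) ), $$
define $\widetilde{G}(R,M)$ in the same way, and write $\widetilde{c}: \widetilde{G} \rightarrow \widetilde{F}$ for the map induced by $c$.
\end{notation}

\begin{proposition}\label{proposition:linear}
For $(R,M) \in \calP$, there is a natural isomorphism $\widetilde{F}(R,M) \simeq M/pM$.
\end{proposition}

\begin{proof}
Grade $A = R \oplus M$ by placing $R$ in weight $0$ and $M$ in weight $1$. The ring $A$ has a simplicial resolution by polynomial $R$-algebras on generators of positive weight. Hence the weights of $L\Omega^j_A/p$ are nonnegative integers, and its weight zero part is $L\Omega^j_R/p$. Since $A$ is of finite type over $\Z$, each homotopy group of $L\Omega^j_A/p$ is a finitely generated $A$-module. As $A$ has only two weights, such a module has only finitely many.

By Proposition \ref{proposition:weights}, these properties pass to $X(A)$ and $Y(A)$. Their weights are nonnegative integers, their weight zero parts are $X(R)$ and $Y(R)$, and each of their homotopy groups has finitely many weights. In particular,
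$$ \widetilde{F}(R,M) \simeq \cofib\bigl( \varphi-\iota: X(A)_{\geq 1} \rightarrow Y(A)_{\geq 1} \bigr). $$

The cofiber of $\iota$ is $A/p$, so $\iota: X(A)_{\geq 2} \rightarrow Y(A)_{\geq 2}$ is an isomorphism. The endomorphism $\iota^{-1}\varphi$ of $X(A)_{\geq 2}$ strictly raises weights, so it is nilpotent on each homotopy group. Therefore $\varphi-\iota: X(A)_{\geq 2} \rightarrow Y(A)_{\geq 2}$ is an isomorphism, and we may divide by these subobjects without changing the cofiber. On the quotients $\varphi$ vanishes, because it carries weight $1$ to weight $p \geq 2$. We are left with
$$ \widetilde{F}(R,M) \simeq \cofib\bigl( -\iota: X(A)_1 \rightarrow Y(A)_1 \bigr) \simeq M/pM. $$
Each step is functorial in the graded ring $A$.
\end{proof}

\begin{corollary}\label{corollary:dichotomy}
Either $\widetilde{c}$ is an isomorphism for every pair $(R,M)$, or it is nullhomotopic for every pair $(R,M)$.
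\end{corollary}

\begin{proof}
The functor $\widetilde{F}$ commutes with sifted colimits by (A). So does $\widetilde{G}$, since the fiber of the split surjection $\Gm(R \oplus M) \rightarrow \Gm(R)$ is a connective complex with underlying space $1+M$. It therefore suffices to show that the natural transformation $\widetilde{c}|_{\calP}$ is invertible or zero.

On $\calP$, both functors are isomorphic to the functor $(R,M) \mapsto M/pM$, which takes values in abelian groups. Thus $\widetilde{c}|_{\calP}$ is an ordinary natural endomorphism of this functor. On the pair $(\Z,\Z)$, it is multiplication by some $\lambda \in \F_p$. Every element of $M$ is the image of $1$ under a map of pairs $(\Z,\Z) \rightarrow (R,M)$, so $\widetilde{c}|_{\calP}$ is multiplication by $\lambda$ on every object.
\end{proof}

\subsection{The Dual Numbers}\label{subsection:dual-numbers}

For any ring $R$, we have $\pi_1 G(R) = \mu_p(R)$. The next lemma is the only place where we use the definition of the Chern class.

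\begin{lemma}\label{lemma:dual-numbers}
Let $D = \F_p[\epsilon]/(\epsilon^2)$. Then $c$ carries $1+\epsilon \in \mu_p(D)$ to a nonzero element of $\pi_1 F(D)$.
\end{lemma}

\begin{proof}
Let $B$ be the $p$-completion of $\Z[\epsilon^{1/p^{\infty}}]/(\epsilon^2)$. It is $p$-torsion-free and has a Frobenius lift $\epsilon^a \mapsto \epsilon^{pa}$, so $(B,(p))$ is a prism. The quotient $S = B/pB$ is a quasiregular semiperfect ring containing $D$, and there is a map of prisms $\Prism_S \rightarrow B$ compatible with the maps from $S$. Consider the composite
$$ \pi_1 F(D) \rightarrow \pi_1 F(S) \rightarrow \Prism_S\{1\}/p\Prism_S\{1\} \rightarrow B\{1\}/pB\{1\} \simeq pB/p^2B. $$

The element $1+\epsilon \in \mu_p(S)$ is the reduction modulo $p$ of
$$ u = (1,\ 1+\epsilon,\ 1+\epsilon^{1/p},\ 1+\epsilon^{1/p^2},\ \ldots) \in T_p(S^{\times}). $$
By (C) and (\ref{equation:leading-term}), the composite carries $c(1+\epsilon)$ to $\widetilde{u}_0-1$. Since $\widetilde{u}_1 \equiv 1+\epsilon \pmod{pB}$, we have
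$$ \widetilde{u}_0 = \widetilde{u}_1^{\,p} \equiv (1+\epsilon)^p = 1+p\epsilon \pmod{p^2B}. $$
The element $p\epsilon$ is nonzero in $pB/p^2B$, because $\epsilon$ is nonzero in $S$.
\end{proof}

\begin{corollary}\label{corollary:split}
For every pair $(R,M)$, the map $C(R) \rightarrow C(R \oplus M)$ is an isomorphism.
\end{corollary}

\begin{proof}
The element $1+\epsilon$ belongs to the summand $\pi_1\widetilde{G}(\F_p,\F_p)$ of $\pi_1 G(D)$. By Lemma \ref{lemma:dual-numbers}, it is not annihilated by $\widetilde{c}$. Corollary \ref{corollary:dichotomy} now shows that $\widetilde{c}$ is always an isomorphism.
\end{proof}

\subsection{The General Case}\label{subsection:general-nil}

\begin{proof}[Proof of Theorem \ref{theorem:nil}]
By induction, we may assume that $J^2=0$. Let $R_{\bullet}$ be the simplicial ring whose $n$th term is the fiber product of $n+1$ copies of $R$ over $R/J$. Its geometric realization is $R/J$, since $R \rightarrow R/J$ is surjective. Likewise, $R_{\bullet}^{\times}$ consists of the fiber powers of the surjection $R^{\times} \rightarrow (R/J)^{\times}$, so its realization is $(R/J)^{\times}$. Together with (A), this gives $|C(R_{\bullet})| \simeq C(R/J)$.

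The diagonal map $R \rightarrow R_n$ identifies $R_n$ with the split square-zero extension $R \oplus J^{\oplus n}$. By Corollary \ref{corollary:split}, the simplicial object $C(R_{\bullet})$ is constant with value $C(R)$.
\end{proof}

\section{The Comparison Theorem}\label{section:comparison}

We now deduce Theorem \ref{theorem:main} from Theorem \ref{theorem:nil}. We treat strictly Henselian rings in \S\ref{subsection:local} and pass to general rings in \S\ref{subsection:global}. The following classical results will be used:
\begin{itemize}
\item For every scheme, the \'{e}tale and fppf cohomology groups of $\Gm$ agree (Grothendieck, \cite[Th\'{e}or\`{e}me 11.7]{Brauer}).
\item If $(A,J)$ is a Henselian pair and $\mathscr{H}$ is a torsion abelian sheaf on $\Spec(A)_{\et}$, then the restriction map $\RGamma_{\et}(\Spec(A),\mathscr{H}) \rightarrow \RGamma_{\et}(\Spec(A/J),\mathscr{H})$ is an isomorphism (Gabber, \cite[Theorem 1]{Gabber}).
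\end{itemize}
Note also that $G$ and $F$, and hence $C$, commute with filtered colimits.

\subsection{Strictly Henselian Rings}\label{subsection:local}

\begin{proposition}\label{proposition:local}
Let $R$ be an animated ring for which $\pi_0(R)$ is a strictly Henselian local ring of residue characteristic $p$. Then $C(R) \simeq 0$.
\end{proposition}

The essential case is that of a strict Henselization $Q$ of $\Z[x_1,\ldots,x_r]$ at a prime ideal containing $p$. We handle it in two steps.

\begin{lemma}\label{lemma:mod-p}
For $Q$ as above, the map $C(Q) \rightarrow C(Q/pQ)$ is an isomorphism.
\end{lemma}

\begin{proof}
By Theorem \ref{theorem:nil}, the tower $\{ C(Q/p^nQ) \}_{n \geq 1}$ is constant. It is therefore enough to show that $F(Q) \simeq \varprojlim_n F(Q/p^nQ)$ and $G(Q) \simeq \varprojlim_n G(Q/p^nQ)$.

By Proposition \ref{proposition:model}, the first claim reduces to the same claim for the functors $R \mapsto L\Omega^j_R/p$. These depend only on the animated $\F_p$-algebra $R \otimes^L \F_p$. Now $(\Z/p^{n+1}\Z) \otimes^L \F_p$ is the free animated $\F_p$-algebra on one generator in $\pi_1$, and the map to $(\Z/p^n\Z) \otimes^L \F_p$ annihilates this generator. That map therefore factors through $\F_p$. Tensoring with the flat $\Z$-algebra $Q$, we see that $Q/pQ$ is a retract of each term of the tower $\{ (Q/p^nQ) \otimes^L \F_p \}$, and that the transition maps factor through this retract. The first claim follows.

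The fiber of $G(Q) \rightarrow G(Q/p^nQ)$ is $U_n/p$, where $U_n = 1+p^nQ$. For $n \geq 2$, the binomial theorem gives
$$ (1+p^nx)^p = 1+p^{n+1}(x+p\,g_n(x)) $$
for some $g_n \in \Z[x]$. By Hensel's lemma, $x \mapsto x+p\,g_n(x)$ is a bijection from $Q$ to itself. So the $p$th power map carries $U_n$ isomorphically onto $U_{n+1}$, and $U_n/p \simeq U_n/U_{n+1}$. These groups form a tower with vanishing transition maps, which proves the second claim.
\end{proof}

\begin{lemma}\label{lemma:char-p}
For $Q$ as above, we have $C(Q/pQ) \simeq 0$.
\end{lemma}

\begin{proof}
The ring $E = Q/pQ$ is ind-\'{e}tale over $\F_p[x_1,\ldots,x_r]$. Its Frobenius can therefore be identified with the finite flat syntomic cover $E \rightarrow E^0 = E[x_1^{1/p},\ldots,x_r^{1/p}]$. Let $E^{\bullet}$ be the cosimplicial ring of tensor powers of $E^0$ over $E$. Each multiplication map $E^n \rightarrow E^0$ is surjective with nilpotent kernel. Hence each $E^n$ is strictly Henselian, and Theorem \ref{theorem:nil} shows that $C(E^{\bullet})$ is constant with value $C(E^0)$.

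We have $F(E) \simeq \Tot F(E^{\bullet})$ by (A). We also have $G(E) \simeq \Tot G(E^{\bullet})$, because Grothendieck's theorem shows that $\Gm$ has no higher fppf cohomology on a strictly Henselian ring. Therefore $C(E) \simeq C(E^0)$; that is, the Frobenius of $E$ acts invertibly on $C(E)$. Passing to the colimit, we get $C(E) \simeq C(K)$, where $K$ is the perfection of $E$.

The group $K^{\times}$ is uniquely $p$-divisible, so $G(K) \simeq 0$. The prism of $K$ is $(W(K),(p))$, so $N^1(K) = pN^0(K)$ and $\varphi: N^1(K) \rightarrow N^0(K)$ is bijective. Modulo $p$, the map $\iota$ vanishes and $\varphi$ is still bijective. Thus $F(K) \simeq 0$ as well.
\end{proof}

\begin{proof}[Proof of Proposition \ref{proposition:local}]
Let $k$ be the residue field of $\pi_0(R)$. Write $R$ as a sifted colimit of finitely generated polynomial rings $P_{\alpha}$. Let $Q_{\alpha}$ be the strict Henselization of $P_{\alpha}$ at the geometric point $P_{\alpha} \rightarrow k$, and let $R' = \varinjlim Q_{\alpha}$, formed in animated rings.

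The map $P_{\alpha} \rightarrow Q_{\alpha}$ is ind-\'{e}tale and $\pi_0(R)$ is Henselian. So restriction gives an equivalence $\Map_{/k}(Q_{\alpha},R) \simeq \Map_{/k}(P_{\alpha},R)$ between spaces of maps compatible with the augmentations to $k$. Taking the limit over $\alpha$, we find that the identity of $R$ extends to $R'$. Thus $R$ is a retract of $R'$, and it suffices to show that $C(R') \simeq 0$.

An element of $Q_{\alpha}$ is a unit exactly when its image in $k$ is nonzero. The same then holds in $\pi_0(R')$, since each of its elements comes from some $Q_{\alpha}$. Sifted colimits of animated rings and of connective complexes are computed on underlying spaces. Restricting to the components lying over $k^{\times}$, we obtain $\Gm(R') \simeq \varinjlim \Gm(Q_{\alpha})$. Together with (A), this gives $C(R') \simeq \varinjlim C(Q_{\alpha})$, which vanishes by Lemmas \ref{lemma:mod-p} and \ref{lemma:char-p}.
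\end{proof}

\subsection{Globalization}\label{subsection:global}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
The ring $\pi_0(R)$ is derived $p$-complete, and is therefore Henselian along $(p)$ \cite[Tag 0G3H]{Stacks}. This is the only property of $R$ that we use. We work on the site of \'{e}tale $R$-algebras $R'$, which is also the affine \'{e}tale site of $\pi_0(R)$. Set
$$ \mathscr{C}(R') = \cofib\bigl( \RGamma_{\et}(\Spec(R'),\Gm)/p \rightarrow F(R') \bigr). $$
The source and target of $\widehat{c}_1^{\,\syn}$ are $p$-complete, so it suffices to show that $\mathscr{C}(R) \simeq 0$.

We first check that $\mathscr{C}$ is a hypercomplete sheaf. Quasi-coherent complexes are hypercomplete sheaves, so the same holds for $F$ by Proposition \ref{proposition:model}. It also holds for the presheaf $\tau_{\geq 1}\Gm$, which is the limit of a Postnikov tower with quasi-coherent layers $R' \mapsto \pi_n(R')[n]$. The sheafification of $\pi_0\Gm$ is truncated, hence hypercomplete. Finally, $\RGamma_{\et}(\Spec(-),\Gm)$ is by definition the sheafification of $\Gm$, so it is an extension of these last two sheaves. We may therefore regard $\mathscr{C}$ as an object of the derived category of abelian \'{e}tale sheaves on $\Spec(\pi_0(R))$.

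The sheaf $\mathscr{C}$ is the sheafification of $C$, so its stalk at a geometric point $x$ is the value of $C$ on the strict Henselization of $R$ at $x$. If $x$ has characteristic $p$, this vanishes by Proposition \ref{proposition:local}. Otherwise $p$ is invertible in the strict Henselization. There $F$ vanishes by Proposition \ref{proposition:model}, and $G \simeq \mu_p[1]$, so the stalk is $\mu_p[2]$.

It follows that $\mathscr{C} \simeq \mathscr{H}[2]$, where $\mathscr{H}$ is a $p$-torsion abelian sheaf whose restriction to the vanishing locus of $p$ is zero. By Gabber's theorem,
\[ \mathscr{C}(R) \simeq \RGamma_{\et}(\Spec(\pi_0(R)),\mathscr{H})[2] \simeq 0. \qedhere \]
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALB}
J.~Ansch\"{u}tz and A.-C.~Le Bras.
The $p$-completed cyclotomic trace in degree $2$.
{\em Ann. K-Theory} 5 (2020), 539--580.

\bibitem{AKN}
B.~Antieau, A.~Krause, and T.~Nikolaus.
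Prismatic cohomology relative to $\delta$-rings.
arXiv:2310.12770.

\bibitem{AMMN}
B.~Antieau, A.~Mathew, M.~Morrow, and T.~Nikolaus.
On the Beilinson fiber square.
{\em Duke Math. J.} 171 (2022), 3707--3806. Numbering as in arXiv:2003.12541.

\bibitem{BL}
B.~Bhatt and J.~Lurie.
Absolute prismatic cohomology.
arXiv:2201.06120.

\bibitem{BMS2}
B.~Bhatt, M.~Morrow, and P.~Scholze.
Topological Hochschild homology and integral $p$-adic Hodge theory.
{\em Publ. Math. IH\'{E}S} 129 (2019), 199--310.

\bibitem{BS}
B.~Bhatt and P.~Scholze.
Prisms and prismatic cohomology.
{\em Ann. of Math.} 196 (2022), 1135--1275.

\bibitem{CS}
K.~\v{C}esnavi\v{c}ius and P.~Scholze.
Purity for flat cohomology.
{\em Ann. of Math.} 199 (2024), 51--180.

\bibitem{CMM}
D.~Clausen, A.~Mathew, and M.~Morrow.
$K$-theory and topological cyclic homology of henselian pairs.
{\em J. Amer. Math. Soc.} 34 (2021), 411--473.

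\bibitem{DGM}
B.~Dundas, T.~Goodwillie, and R.~McCarthy.
{\em The Local Structure of Algebraic K-Theory}.
Springer, 2013.

\bibitem{Gabber}
O.~Gabber.
Affine analog of the proper base change theorem.
{\em Israel J. Math.} 87 (1994), 325--335.

\bibitem{GM}
Z.~Gardner and K.~Madapusi.
An algebraicity conjecture of Drinfeld and the moduli of $p$-divisible groups.
arXiv:2412.10226.

\bibitem{Brauer}
A.~Grothendieck.
Le groupe de Brauer III.
In {\em Dix expos\'{e}s sur la cohomologie des sch\'{e}mas}, North-Holland, 1968, 88--188.

\bibitem{SAG}
J.~Lurie.
{\em Spectral Algebraic Geometry}.
Version of February 2018.

\bibitem{MM}
K.~Madapusi and S.~Mondal.
Perfect $F$-gauges and finite flat group schemes.
arXiv:2509.01573.

\bibitem{Mathew}
A.~Mathew.
Some recent advances in topological Hochschild homology.
arXiv:2101.00668.

\bibitem{Raskin}
S.~Raskin.
On the Dundas--Goodwillie--McCarthy theorem.
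arXiv:1807.06709.

\bibitem{Stacks}
The Stacks Project Authors.
{\em The Stacks Project}.
\url{https://stacks.math.columbia.edu}.

\end{thebibliography}

\end{document}
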